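\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathcal{U}(\gl_n)}
\newcommand{\adet}{\operatorname{det}^{(\alpha)}}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\bfseries Alpha-determinant cyclic modules\\ and Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimoto, Matsumoto and Wakayama expressed the multiplicities in the
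$\U$-module generated by a power of the $\alpha$-determinant as ranks of
matrices over $\Q[\alpha]$. For $n=2$ they wrote these matrices in terms of
Jacobi polynomials and proved that all their roots have modulus one.
We give a short, self-contained proof of these three results.
The first comes from a multinomial expansion along a $GL_n$-orbit, the second
from evaluating that expansion at one matrix, and the third from Rolle's
theorem applied to $(1+u^2)^{-b}$. No theorem on special functions is used.

\smallskip\noindent{\bfseries Keywords:}
Alpha-determinant, cyclic modules, transition matrices, Jacobi polynomials,
Rolle's theorem.

\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:}
22E47, 33C45.
\end{abstract}

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of indeterminates. The Lie algebra
$\gl_n=\gl_n(\C)$, and hence its enveloping algebra $\U$, acts on polynomials
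in $X$ through the operators
$E_{ij}=\sum_k x_{ik}\,\partial/\partial x_{jk}$.
For $\alpha\in\C$, the \emph{$\alpha$-determinant} of Vere-Jones \cite{V} is
\[
\adet(X)=\sum_{\sigma\in\mathfrak{S}_n}\alpha^{\nu(\sigma)}
x_{\sigma(1)1}\cdots x_{\sigma(n)n},
\]
where $\sigma$ has $n-\nu(\sigma)$ cycles. It is the determinant at
$\alpha=-1$ and the permanent at $\alpha=1$. We are concerned with the modules
\[
V_{n,l}(\alpha)=\U\cdot\adet(X)^l\qquad(l=0,1,2,\dots).
\]

Matsumoto and Wakayama \cite{MW} decomposed $V_{n,1}(\alpha)$. For arbitrary
$l$, the main result of Kimoto, Matsumoto and Wakayama \cite{KMW} has three
parts. First, the irreducible module $\mathcal{M}_n^\lambda$ of highest weight
$\lambda$ occurs in $V_{n,l}(\alpha)$ with multiplicity
$\rk F^\lambda_{n,l}(\alpha)$. Here the \emph{transition matrix}
$F^\lambda_{n,l}(\alpha)$ has entries in $\Q[\alpha]$, its size is the Kostka
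number $K_{\lambda(l^n)}$, and it is invertible outside a finite set of
$\alpha$. Second, for $n=2$ this matrix is the scalar
\[
F_{2,l}^{(2l-s,s)}(\alpha)=(1+\alpha)^{l-s}G^l_s(\alpha),
\]
where $G_s^\gamma(x)$ is a normalized Jacobi polynomial in $1+2x$.
Third, for all real $\gamma\ge s$ the polynomial $G_s^\gamma$ is
\emph{unitary}, meaning that its roots have modulus one. These are
Theorem 3.4, Theorem 4.1 and Proposition 4.3 of \cite{KMW}.

In \cite{KMW}, the first part rests on a double induction, which produces a
cyclic vector, and on a count of decompositions of integer matrices, which
produces an intertwiner. The second part uses an expansion of the values of
this intertwiner. The third uses four transformation formulas for Jacobi
polynomials and the Hilbert--Klein count of their real zeros
\cite[Theorem 6.72]{S}. Kimoto (\cite{K1} and the appendix to \cite{KMW})
reproved the first two parts by Schur--Weyl duality and the Hahn polynomial
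formula for zonal spherical functions, still relying on the same lemma on the
cyclic vector. In \cite{K2} he recovered the second part from a quantum
analogue, which is proved by inverting a matrix of $q$-binomial coefficients.

Here we prove all three parts (Theorem \ref{thm:rank}, Theorem \ref{thm:two}
and Proposition \ref{prop:roots}) without these tools. We work with the group
instead of the Lie algebra, so that the expansion of $\adet(\tp gX)^l$ in the
entries of $g$ gives both the cyclic vector and the intertwiner. For $n=2$
and a suitable numerical matrix $X$, this expression is a power of a
trinomial, from which the transition matrix can be read off. The resulting
sum is Leibniz's formula for a derivative of $(1+u^2)^{-b}$, so Rolle's
theorem locates its roots. From representation theory we assume only basic
highest weight theory and the standard decomposition \eqref{eq:young}, as
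does \cite{KMW}.

Several ingredients have earlier sources. Replacing an orbit by its
coefficients is classical polarization; see \cite{W}. The highest weight
vector and the final sum in Section \ref{sec:two} are those of
\cite[Section 4.2]{KMW}, and the factored form of the vector appears in
\cite{K2}. Formula \eqref{eq:sym} amounts to the Fourier expansion of a
Gegenbauer polynomial \cite[Section 4.9]{S}, so Proposition \ref{prop:roots}
can also be deduced from the theory of orthogonal polynomials; see
\cite{DD,DIR} for results of this kind. Formula \eqref{eq:leibniz} is a form
of Nagel's identity \cite{N,Vi}, and our use of Rolle's theorem is the
familiar one for Hermite polynomials. None of these identities or results on
zeros is assumed below.

Sections 2 and 3 treat general $n$, and Section 4 completes the proof by
treating $n=2$. Section 5 contains two complements on which the proof does
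not depend.

\section{Preliminaries on the action of $GL_n$}

Let $W$ be the space of polynomials that are homogeneous of degree $l$ in
each column of $X$. It has the basis $X^M=\prod_{i,j}x_{ij}^{m_{ij}}$, where
$M=(m_{ij})$ runs over the $n\times n$ matrices of non-negative integers with
all column sums $l$. We write $M!=\prod_{i,j}m_{ij}!$.

For a complex $n\times n$ matrix $g$ and $f\in W$, put
$(g\cdot f)(X)=f(\tp gX)$. This defines a representation of $GL_n=GL_n(\C)$
whose differential is the given action of $\gl_n$. Since $GL_n$ is connected,
the two actions have the same submodules and intertwiners. In particular,
$\U\cdot f$ is the linear span of the orbit $GL_n\cdot f$.

Each column of $X$ contributes a tensor factor $\Sym^l(\C^n)$ to $W$, so
Young's rule \cite[Section I.6]{Mac} gives
\begin{equation}\label{eq:young}
W\cong\Sym^l(\C^n)^{\otimes n}\cong
\bigoplus_\lambda(\mathcal{M}_n^\lambda)^{\oplus K_{\lambda(l^n)}}.
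\end{equation}
Throughout, $\lambda$ runs over the partitions of $nl$ with at most $n$ parts.
Put $\Delta_\alpha=\adet(X)^l\in W$, so that
$\Delta_0=(x_{11}\cdots x_{nn})^l$.

\begin{lem}\label{lem:span}
The orbit $GL_n\cdot\Delta_0$ spans $W$.
\end{lem}

\begin{proof}
By the multinomial theorem,
\begin{equation}\label{eq:zero}
g\cdot\Delta_0=\prod_{j=1}^n\Bigl(\sum_{i=1}^n g_{ij}x_{ij}\Bigr)^{l}
=\sum_M\frac{l!^n}{M!}\,g^MX^M.
\end{equation}
The monomials $g^M$ are linearly independent functions on $GL_n$. Hence a
linear form on $W$ that vanishes on the orbit vanishes on every $X^M$.
\end{proof}

\section{The cyclic modules $V_{n,l}(\alpha)$}

\subsection{The intertwiner}

\begin{prop}\label{prop:Phi}
There is a unique intertwiner $\Phi^{(\alpha)}\colon W\to W$ sending
$\Delta_0$ to $\Delta_\alpha$. Its image is $V_{n,l}(\alpha)$, and its matrix
in the basis $\{X^M\}$ has entries in $\Q[\alpha]$.
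\end{prop}

\begin{proof}
The $\alpha$-determinant is linear in each row and in each column. Therefore
$\adet(\tp gX)^l$ is homogeneous of degree $l$ in each column of $g$ and in
each column of $X$, and we may define a linear map
$\Phi^{(\alpha)}\colon W\to W$ by the expansion
\begin{equation}\label{eq:Phi}
g\cdot\Delta_\alpha=\adet(\tp gX)^l
=\sum_M\frac{l!^n}{M!}\,g^M\,\Phi^{(\alpha)}(X^M).
\end{equation}
Its matrix entries lie in $\Q[\alpha]$. Comparison with \eqref{eq:zero} gives
$\Phi^{(\alpha)}(g\cdot\Delta_0)=g\cdot\Delta_\alpha$ for every $g$. Thus,
for $f=g\cdot\Delta_0$ and $h\in GL_n$,
\[
\Phi^{(\alpha)}(h\cdot f)=hg\cdot\Delta_\alpha=h\cdot\Phi^{(\alpha)}(f).
\]
Such $f$ span $W$ by Lemma \ref{lem:span}. So $\Phi^{(\alpha)}$ is an
intertwiner, it is determined by its value at $\Delta_0$, and its image is
the span of $GL_n\cdot\Delta_\alpha$.
\end{proof}

\subsection{Multiplicities as ranks}

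Let $H^\lambda\subset W$ be the space of vectors of weight $\lambda$ killed
by all $E_{ij}$ with $i<j$. Its dimension is $K_{\lambda(l^n)}$ by
\eqref{eq:young}. It is defined by linear equations over $\Q$, so we may fix
a basis of it consisting of polynomials with rational coefficients. The
\emph{transition matrix} $F^\lambda_{n,l}(\alpha)$ is the matrix of
$\Phi^{(\alpha)}|_{H^\lambda}$ in this basis. By the uniqueness in
Proposition \ref{prop:Phi}, this agrees with the definition in
\cite[Section 3.2]{KMW}, normalization included.

\begin{thm}\label{thm:rank}
The entries of $F^\lambda_{n,l}(\alpha)$ lie in $\Q[\alpha]$, and for every
$\alpha\in\C$,
\[
V_{n,l}(\alpha)\cong\bigoplus_\lambda
(\mathcal{M}_n^\lambda)^{\oplus\rk F^\lambda_{n,l}(\alpha)}.
\]
Moreover, $V_{n,l}(\alpha)=W$ outside a finite set of non-zero values of
$\alpha$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:Phi} and the choice of
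basis. By Schur's lemma, $\Phi^{(\alpha)}$ acts on
$W\cong\bigoplus_\lambda\mathcal{M}_n^\lambda\otimes H^\lambda$ as
$\bigoplus_\lambda1\otimes F^\lambda_{n,l}(\alpha)$, and taking the image
gives the decomposition. Finally, $\Phi^{(0)}$ is the identity, so the
polynomial $\det\Phi^{(\alpha)}$ takes the value $1$ at $\alpha=0$.
\end{proof}

\section{The case $n=2$ and Jacobi polynomials}

\subsection{The transition polynomials and their roots}

Let $s\ge0$ be an integer, let $\gamma>s-1$ be real, and put
$b=\gamma-s+1>0$. With $(a)_j=a(a+1)\cdots(a+j-1)$, define
\[
G_s^\gamma(x)={}_2F_1(-s,b;-\gamma;-x)
=\sum_{j=0}^s\frac{(-s)_j(b)_j}{(-\gamma)_j}\,\frac{(-x)^j}{j!}.
\]
In Jacobi's notation this is
$\binom{s-\gamma-1}{s}^{-1}P_s^{(-\gamma-1,\,2\gamma-2s+1)}(1+2x)$.
Since $(-s)_j=(-1)^jj!\binom sj$ and $(-\gamma)_j=(-1)^j(b)_s/(b)_{s-j}$,
the definition reads
\begin{equation}\label{eq:sym}
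G_s^\gamma(x)=\sum_{j=0}^s\binom sj\frac{(b)_j(b)_{s-j}}{(b)_s}\,(-x)^j.
\end{equation}
In particular, $G_s^\gamma$ is a real polynomial of degree $s$.

For $n=2$, the partitions in \eqref{eq:young} are $(2l-s,s)$ with
$0\le s\le l$, and each Kostka number is $1$. So the transition matrices
are scalars.

\begin{thm}\label{thm:two}
For $0\le s\le l$,
\[
F_{2,l}^{(2l-s,s)}(\alpha)=(1+\alpha)^{l-s}G_s^l(\alpha).
\]
\end{thm}

Write $\T$ for the unit circle in $\C$.

\begin{prop}\label{prop:roots}
For real $\gamma>s-1$, the roots of $G_s^\gamma$ are simple and lie in
$\T\setminus\{-1\}$. The number $1$ is a root if and only if $s$ is odd.
\end{prop}

Together with Theorem \ref{thm:rank}, these two statements give the following
decompositions at once.

\begin{cor}
If $|\alpha|\ne1$, then
$V_{2,l}(\alpha)\cong\bigoplus_{s=0}^l\mathcal{M}_2^{(2l-s,s)}$. Furthermore,
\[
V_{2,l}(1)\cong\bigoplus_{0\le j\le l/2}\mathcal{M}_2^{(2l-2j,2j)},
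\qquad V_{2,l}(-1)\cong\mathcal{M}_2^{(l,l)}.
\]
\end{cor}

The sum for $\alpha=1$ is the classical decomposition of
$\Sym^l(\Sym^2(\C^2))$; see \cite[Section 11.3]{FH}.

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:two}

The operator $E_{12}$ kills $x_{11}$, $x_{12}$ and $\det X$. Hence the line
$H^{(2l-s,s)}$ is spanned by
\[
v_s=(x_{11}x_{12})^{l-s}(\det X)^s=\sum_{j=0}^s(-1)^j\binom sjX^{M_j},
\qquad M_j=\begin{pmatrix}l-j&l-s+j\\ j&s-j\end{pmatrix}.
\]
At $X_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have
$v_s(X_0)=1$, so the required scalar is $\Phi^{(\alpha)}(v_s)(X_0)$. Now
\[
\adet(\tp gX_0)^l
=\bigl((1+\alpha)g_{11}g_{12}+g_{11}g_{22}+\alpha g_{12}g_{21}\bigr)^l.
\]
To obtain $g^{M_j}$ we must take the second term $s-j$ times and the third
$j$ times, as the exponents of $g_{22}$ and $g_{21}$ show. Thus
\eqref{eq:Phi} gives
\begin{align*}
\Phi^{(\alpha)}(X^{M_j})(X_0)
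&=\frac{M_j!}{l!^2}\cdot\frac{l!}{(l-s)!\,(s-j)!\,j!}\,
(1+\alpha)^{l-s}\alpha^j\\
&=\frac{(l-s+j)!\,(l-j)!}{(l-s)!\,l!}\,(1+\alpha)^{l-s}\alpha^j.
\end{align*}
The last fraction is $(b)_j(b)_{s-j}/(b)_s$ with $b=l-s+1$. Multiplying by
$(-1)^j\binom sj$ and summing over $j$, we get
$(1+\alpha)^{l-s}G^l_s(\alpha)$ by \eqref{eq:sym}. \qed

\subsection{Proof of Proposition \ref{prop:roots}}

Consider the real function
\[
\varphi(u)=(1+u^2)^{-b}=(1+iu)^{-b}(1-iu)^{-b}\qquad(u\in\R),
\]
with principal values of the powers. Leibniz's rule and \eqref{eq:sym} give
\begin{equation}\label{eq:leibniz}
\begin{split}
\varphi^{(s)}(u)
&=\varphi(u)\sum_{j=0}^s\binom sj(b)_j(b)_{s-j}
\Bigl(\frac{-i}{1+iu}\Bigr)^{j}\Bigl(\frac{i}{1-iu}\Bigr)^{s-j}\\
&=(b)_s\,\varphi(u)\Bigl(\frac{i}{1-iu}\Bigr)^{s}\,
G_s^\gamma\Bigl(\frac{1-iu}{1+iu}\Bigr).
\end{split}
\end{equation}
The first line holds for derivatives of every order. As $b>0$, it shows that
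$\varphi^{(k)}$ tends to $0$ at $\pm\infty$ for all $k\ge0$. If
$\varphi^{(k)}$ vanishes at $k$ distinct real points, these points cut $\R$
into $k+1$ open intervals. By Rolle's theorem, each interval, bounded or not,
contains a zero of $\varphi^{(k+1)}$. Starting from $k=0$, we obtain $s$
distinct real zeros of $\varphi^{(s)}$.

The map $u\mapsto(1-iu)/(1+iu)$ is a bijection from $\R$ onto
$\T\setminus\{-1\}$. By \eqref{eq:leibniz}, it takes these zeros to $s$
distinct roots of $G_s^\gamma$. Since the degree is $s$, these are all the
roots and they are simple. The roots other than $1$ are non-real and so come
in conjugate pairs. Hence $1$ is a root exactly when $s$ is odd. \qed

\begin{example}
For $l=2$ and $s=0,1,2$, the transition polynomials are $(1+\alpha)^2$,
$1-\alpha^2$ and $1-\alpha+\alpha^2$. The roots $e^{\mp\pi i/3}$ of the last
one correspond to the inflection points $u=\pm1/\sqrt3$ of $1/(1+u^2)$. \qed
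\end{example}

\section{Two remarks on the case $n=2$}

\subsection{Characters of symmetric powers}

The introduction of \cite{KMW} asks why Jacobi polynomials occur. One answer
is that the transition polynomials are Taylor coefficients of the character
$\chi_l(C)=\tr\Sym^l(C)$.

\begin{prop}
If a $2\times2$ matrix $C$ has trace $1-\alpha+(1+\alpha)w$ and determinant
$-\alpha$, then
\begin{equation}\label{eq:char}
\sum_{s=0}^l\binom lsF_{2,l}^{(2l-s,s)}(\alpha)\,w^{l-s}=\chi_l(C).
\end{equation}
\end{prop}

\begin{proof}
Let $x,y$ be the columns of $X$ and put $A=y\,\tp x+\alpha\,x\,\tp y$.
We claim that
\[
\Phi^{(\alpha)}\bigl((\tp xBy)^l\bigr)=\chi_l(BA)
\]
for every $2\times2$ matrix $B$. Both sides depend linearly on $\Sym^l(B)$.
Since $l$-th powers span $\Sym^l(\C^2)$ and its dual, the operators
$\Sym^l(p\,\tp q)$ with $p,q\in\C^2$ span $\End(\Sym^l(\C^2))$. So we may take
$B=p\,\tp q$. Let $g$ have columns $p,q$. Then $(\tp xBy)^l=g\cdot\Delta_0$,
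while $\chi_l(BA)=(\tr BA)^l=g\cdot\Delta_\alpha$ because $\rk BA\le1$. This
proves the claim.

Now take $B=\left(\begin{smallmatrix}w&1\\-1&0\end{smallmatrix}\right)$, so
that $(\tp xBy)^l=\sum_s\binom lsw^{l-s}v_s$, and evaluate at $X_0$. There
$A=\left(\begin{smallmatrix}1+\alpha&\alpha\\1&0\end{smallmatrix}\right)$, and
$BA$ has the same trace and determinant as $C$.
\end{proof}

For $\alpha=-e^{2i\theta}$, the right side of \eqref{eq:char} is
$e^{il\theta}U_l(\cos\theta-iw\sin\theta)$, where $U_l$ is the Chebyshev
polynomial of the second kind. Therefore
\[
F_{2,l}^{(2l-s,s)}(-e^{2i\theta})
=\frac{s!}{l!}\,e^{il\theta}(-i\sin\theta)^{l-s}\,U_l^{(l-s)}(\cos\theta).
\]
Up to a constant and the factor $e^{il\theta}$, these functions are the
\emph{generalized characters} of the rotation group, which are well known in
the theory of angular momentum \cite[Section 4.15]{VMK}.

\subsection{The differential equation}

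By its definition, $y(x)=G_s^l(-x)$ solves the hypergeometric equation
\[
x(1-x)y''-\bigl(l+(l-2s+2)x\bigr)y'+s(l-s+1)y=0.
\]
Substituting $y=(1-x)^{s-l}f$, we find that $f(x)=F_{2,l}^{(2l-s,s)}(-x)$
solves
\[
f''+\Bigl(\frac2{x-1}-\frac lx\Bigr)f'
+\frac{s-(l-s)^2-lx}{x(x-1)^2}\,f=0.
\]
This recovers \cite[Corollary 4.2]{KMW}. The arXiv text has $x$ in place of
$lx$ in the last numerator; the case $s=0$, $f=(1-x)^l$, shows that the
factor $l$ is needed.

\end{document}
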